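# Exact laws for graviton-induced decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oscillator coupled tidally to gravitons exchanges phonons in pairs. Buza and Toroš recently derived the resulting master equations and followed the coherence between even and odd states through its initial slope and numerical truncations. We replace these approximations by exact results. For every bath in their classification, the signs of the rotated quadratures obey a closed equation on a circle. For number and thermal baths, the coherence ladder is a Lamé equation, which gives the coherence of the two lowest levels at all times and occupations. For a squeezed vacuum bath, we find the final state reached from any initial state. More than a fraction $\sqrt{2/\pi}$ of the coherence of the lowest qubit reaches the dark sector, however strong the squeezing. For a squeezed bath with thermal occupation $n>0$, the sign observables relax at a rate between $\gamma n\,\mathrm{AGM}(e^r,e^{-r})^2$ and $4/\pi$ times this value. Here $\gamma$ is the vacuum rate, $r$ the squeezing, and AGM the arithmetic–geometric mean. All three constants are optimal.

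## 1. Introduction

A mechanical detector of gravitational waves is also an open quantum system, with the graviton field as its environment. The resulting decoherence has been studied through master equations [1–3] and through the noise produced by particular graviton states [4]. A trapped mass couples quadratically to the field, and its two lowest levels retain their coherence in the graviton vacuum [5]. Buza and Toroš [6] extended this analysis to coherent, number, thermal and squeezed baths. They found infinite hierarchies of coupled coherences, which they truncated numerically, and they left the long-time dynamics as an open problem.

The same equations occur in quantum optics. At zero temperature, two-photon loss is exactly solvable [7,8], and its conserved quantities are known with or without a resonant drive [9,10]. At finite temperature, the decay rate has been obtained perturbatively [11] and the spectral gap exactly [12,13]. The authors of Ref. [13] point out the absence of explicit time-dependent solutions for their closely related model. The dark states of a squeezed bath are SU(1,1) intelligent states [6,14]. To our knowledge, neither the coherence that reaches these states nor the decay rate in an impure squeezed bath has been determined.

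In this work, we solve the thermal ladder and determine the full asymptotic channel of the squeezed vacuum bath. We also bound the rate for a general squeezed thermal bath with optimal constants. All results are analytic.

Section 2 fixes the model, and Section 3 identifies the graviton states that realize it. Section 4 presents the closed equation, and Section 5 treats each bath. We conclude in Section 6. The derivations are in Sections A–D of the Supplemental Material.

## 2. Nonrelativistic matter and gravitons

Consider an oscillator with frequency $\omega_m$, annihilation operator $b$ and tidal coupling $-\tfrac m4\ddot h_{xx}x^2$. In the interaction picture, the Born–Markov secular equations of Ref. [6] are special cases of

$$
\dot\rho=-i[H,\rho]+\gamma(n+1)\mathcal D[L]\rho+\gamma n\,\mathcal D[L^\dagger]\rho,\qquad
L=\cosh r\;b^2-e^{i\phi}\sinh r\;b^{\dagger2}. \tag{1}
$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $\gamma=\frac{32}{15}t_P^2\omega_m^3$, with $t_P$ the Planck time. The Hamiltonian

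$$H=\Delta\, b^\dagger b+\zeta b^{\dagger2}+\zeta^*b^2$$

may depend on time and describes the mean field of a coherent bath. Number and thermal baths have $r=0$, and the squeezed vacuum has $n=0$.

The normal and anomalous bath correlations $N$ and $M$ are given by

$$
2N+1=\nu\cosh2r,\qquad M=-\tfrac12\nu e^{i\phi}\sinh2r,\qquad \nu\equiv2n+1 . \tag{2}
$$

The projectors $\Pi_\pm$ onto even and odd number states are conserved. For a qubit prepared in the span of $|0\rangle$ and $|1\rangle$, we use the coherence ratio of Ref. [6], $R_{01}(t)=|\rho_{01}(t)/\rho_{01}(0)|$.

## 3. Nature of the squeezed bath

A stationary $M$ requires correlations between graviton frequencies that add up to $4\omega_m$, as in a broadband squeezed reservoir [15]. The state written in Ref. [6] instead squeezes each mode separately. Its anomalous correlator is then a function $D_{\rm an}(t+t')$, which decays rapidly if the squeezing spectrum is smooth and of bounded support.

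In the second-order master equation, before the memory integral is extended to infinity, the anomalous coefficients are at most $\hbar^{-2}\int_t^{2t}|D_{\rm an}(s)|\,ds$. Their integral over all times is therefore at most

$$\frac1{2\hbar^2}\int_0^\infty s\,|D_{\rm an}(s)|\,ds<\infty,$$

whereas the normal terms accumulate linearly in time. At this order, that state acts as a thermal bath with occupation $\sinh^2r$. The nonstationary terms of relic gravitational waves are unobservable for a related reason [16].

We therefore interpret Eq. (1) with $r\neq0$ as describing frequency-paired squeezing. Even then, $n=0$ is exceptional. Suppose that only a fraction $\eta$ of the coupling-weighted modes is squeezed, with parameter $r_0$. Then

$$\nu^2=(2N+1)^2-4|M|^2=1+4\eta(1-\eta)\sinh^2r_0 .$$

A source covering part of the sky thus gives $n>0$.

## 4. Reduced dynamics of the parity coherence

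Let $x_\theta=(be^{-i\theta}+b^\dagger e^{i\theta})/\sqrt2$ and define

$$
s(\theta,t)=\operatorname{tr}\big[\operatorname{sgn}(x_\theta)\,\Pi_+\rho(t)\Pi_-\big]. \tag{3}
$$

This function satisfies $s(\theta+\pi)=-s(\theta)$ and $|s|\le\|\Pi_+\rho\Pi_-\|_1$. The quantity $2\operatorname{Re}s=\langle\operatorname{sgn}x_\theta\rangle$ is the imbalance between positive and negative outcomes of a quadrature measurement.

For every initial state and all parameters in Eq. (1), it obeys the closed equation (Section A)

$$
\partial_ts=\frac\gamma2\Big[a s''+\tfrac12a's'-is'\Big]+\big[\Delta-2\operatorname{Re}(\zeta e^{-2i\theta})\big]s', \tag{4}
$$

where primes denote $\partial_\theta$ and

$$
a(\theta)=\nu\,[\cosh2r-\sinh2r\cos(4\theta-\phi)].
$$

The Fourier components of $s$ are built from the zero-temperature operators of Ref. [9]. Their relation to the sign of a quadrature is familiar from cat qubits. What we use here is that thermal and anomalous noise preserve their span. From now on we set $H=0$.

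## 5. State of gravitons

| Bath | Result of Ref. [6] | Result obtained here |
|---|---|---|
| Number, thermal | Initial slope, truncated ladder | $R_{01}(t)$ for all $t$ and $n$, Eq. (6) |
| Squeezed vacuum | Dark states, truncated block | Final state and plateau, Eqs. (9)–(11) |
| Squeezed thermal | Not treated | Rate with optimal bounds, Eq. (12) |

**Number and thermal baths.** Let $r=0$ and $n>0$. Set $k^2=n/(n+1)$ and $k'^2=1-k^2$. Write $\mathsf K,\mathsf E$ for the complete elliptic integrals of modulus $k$, and $\mathsf K'=\mathsf K(k')$. For $\varepsilon>0$ define $C=\sqrt{\varepsilon(\varepsilon+k^2)(\varepsilon+1)}$ and

$$
\Phi(\varepsilon)=\int_0^{\mathsf K}\frac{C\,dv}{\varepsilon+k^2\operatorname{sn}^2(v,k)},\qquad
\chi(\varepsilon)=\int_0^{\mathsf K'}\frac{C\,dv}{\varepsilon+\operatorname{dn}^2(v,k')}. \tag{5}
$$

For each integer $m\ge1$, the equation $\Phi(\varepsilon_m)=m\pi$ has exactly one solution. The coherence ratio is (Section B)

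$$
R_{01}(t)=\frac{\pi\,e^{-\gamma nt}}{2(n+1)\mathsf E}
+\sum_{m\ge1}\frac{\pi\sqrt{\varepsilon_m}\,(\varepsilon_m+k^2)\;e^{-\gamma[2n+1+(n+1)\varepsilon_m]t}}{[(\varepsilon_m+1)\mathsf K-\mathsf E]\sinh\chi(\varepsilon_m)} . \tag{6}
$$

All weights are positive, so the decay is completely monotone and the coherence never revives. The final rate $\gamma n$ is one quarter of the initial rate found in Ref. [6]. We do not claim this exponent as new [11–13]; the new content is its weight and the rest of the spectral decomposition.

The weight matters in a hot bath. At the value $n=2.8\times10^4$ used in Ref. [6], the slowest mode carries only $5.6\times10^{-5}$ of the coherence. As $n\to\infty$ at fixed $T=\gamma nt$, Eq. (6) becomes

$$
R_{01}\to\int_0^\infty\frac{y\,dy}{\sinh(\pi y/2)}\,e^{-(2+y^2)T}. \tag{7}
$$

This function starts as $1-4T$ and ends as $e^{-2T}/\sqrt{\pi T}$. Thus neither the initial slope nor the spectral gap describes the tail of the main decay.

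**Squeezed vacuum bath.** Let $n=0$ and $\lambda=e^{i\phi}\tanh r$. The kernel of $L$ is spanned by an even state $|D_+\rangle$ and an odd state $|D_-\rangle$ [6]. Their overlaps $\mathcal N_+=\langle0|D_+\rangle$ and $\mathcal N_-=\langle1|D_-\rangle$ satisfy

$$
\mathcal N_+^{-2}={}_2F_1(\tfrac14,\tfrac12;\tfrac34;|\lambda|^2),\qquad
\mathcal N_-^{-2}={}_2F_1(\tfrac12,\tfrac34;\tfrac54;|\lambda|^2).
$$

Define $y_m$ by the Laurent expansion on $|z|=1$

$$(1-\lambda z)^{-3/4}(1-\lambda^*/z)^{-1/4}=\sum_{m\in\mathbb Z}y_mz^m .$$

Then Eq. (4) has the conserved quantity

$$
Q[\rho]=\sqrt{\frac\pi2}\sum_m y_m\int_0^\pi\frac{d\theta}{\pi}\,e^{-i(4m+1)\theta}s(\theta). \tag{8}
$$

Every initial state converges in trace norm to (Section C)

$$
\rho_\infty=\sum_\pm\operatorname{tr}[\Pi_\pm\rho(0)]\,|D_\pm\rangle\langle D_\pm|
+\mathcal N_+\mathcal N_-\Big(Q[\rho(0)]\,|D_+\rangle\langle D_-|+\text{h.c.}\Big). \tag{9}
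$$

The error obeys $\|\rho(t)-\rho_\infty\|_1\le\sqrt{8\langle L^\dagger L\rangle_0}\,e^{-\gamma t}$.

For the lowest qubit, the dark sector receives the coherence $\kappa\,\rho_{01}(0)$, where

$$
\kappa=\mathcal N_+\mathcal N_-\;{}_2F_1(\tfrac14,\tfrac34;1;\tanh^2r)>\sqrt{2/\pi}. \tag{10}
$$

The constant is optimal, since $\kappa\to\sqrt{2/\pi}$ as $r\to\infty$. The plateau seen numerically in Ref. [6] is exactly

$$
R_{01}(\infty)=\frac{{}_2F_1(\frac14,\frac34;1;\tanh^2r)}{{}_2F_1(\frac14,\frac12;\frac34;\tanh^2r)\;{}_2F_1(\frac12,\frac34;\frac54;\tanh^2r)} . \tag{11}
$$

It behaves as $1-\frac{67}{240}r^2$ for weak squeezing and as $\sqrt2/r$ for strong squeezing. The bare matrix element therefore becomes small, while nearly 80% of the coherence survives in the dressed basis.

**Squeezed thermal bath.** Let $n>0$ and $\mu_r=\mathrm{AGM}(e^r,e^{-r})$. All relaxation rates of Eq. (4) are real and positive. The smallest, $\Gamma$, is simple and satisfies (Section D)

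$$
\gamma n\,\mu_r^2\;\le\;\Gamma\;\le\;\frac{2\gamma\nu\mu_r^2}{\pi^2}\Big(\arccos\tan\frac{\pi}{4\nu}\Big)^2\;\le\;\frac4\pi\,\gamma n\,\mu_r^2 . \tag{12}
$$

The first inequality is an equality at $r=0$. The second becomes exact as $r\to\infty$, and the third as $n\to0$. The constants $1$ and $4/\pi$ therefore cannot be improved.

For every initial state, $s$ decays at least as fast as $e^{-\Gamma t}$. This includes the dressed qubit, so any impurity destroys the conservation law (8). For the lowest qubit with $\rho_{01}(0)\ne0$, the slowest mode is always excited. Hence $\|\Pi_+\rho(t)\Pi_-\|_1\ge c\,e^{-\Gamma t}$ for some $c>0$.

At large $r$ we have $\mu_r\sim\pi e^r/4r$. The rate $\Gamma$ is then smaller than the initial rate $4\gamma N$ by at least a factor of order $r^2$.

## 6. Conclusion and outlook

We have solved the thermal coherence ladder, found the asymptotic channel of the squeezed vacuum bath, and located the squeezed thermal rate within an optimal factor $4/\pi$. Within Eq. (1), these results involve no truncation and no expansion in $n$, $r$ or $t$.

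Two questions remain open. When both $n$ and $r$ are nonzero, we have not excluded a slower mode outside the family (3). Also, for the squeezed vacuum we give the limit of $R_{01}$ and a convergence bound, but no formula for its transient.

# Supplemental Material

## A. Reduced dynamics: The closed equation

**Moments.** Equation (1) can be written as

$$
\begin{aligned}
\dot\rho={}&-i[H,\rho]+\gamma\mathcal D[b^2]\rho-\frac{\gamma N}2\big([b^2,[b^{\dagger2},\rho]]+[b^{\dagger2},[b^2,\rho]]\big)\\
&-\frac\gamma2\big(M[b^{\dagger2},[b^{\dagger2},\rho]]+M^*[b^2,[b^2,\rho]]\big).
\end{aligned}\tag{S1}
$$

In the Heisenberg picture, the commutators do not raise the degree of $(b^\dagger b)^j$. The term $\mathcal D[b^2]$ gives $-2j(b^\dagger b)^{j+1}$ plus lower orders. The time derivative of each moment is thus bounded above.

By the standard Lyapunov criterion [17], the evolution preserves the trace and keeps finite moments finite. We work with initial states having all moments finite. Then $\rho_{pq}$ decays faster than any power, and the sums below may be rearranged. Statements that are continuous in trace norm extend to all states by density.

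**Fourier components.** For even $p$, odd $q$ and odd $d\in\mathbb Z$, define

$$
\alpha_p=\sqrt{\frac{(p-1)!!}{p!!}},\qquad\beta_q=\sqrt{\frac{q!!}{(q-1)!!}},\qquad
f_d[X]=\sum_{q-p=d}\alpha_p\beta_qX_{pq}.
$$

The Wronskian identity for the Hermite functions $\varphi_p$ gives

$$
\langle q|\operatorname{sgn}x_0|p\rangle=\frac{\varphi_p(0)\varphi_q'(0)}{q-p}=\sqrt{\frac2\pi}\,\frac{i^{\,d-1}\alpha_p\beta_q}{d}.
$$

Therefore

$$
s(\theta)=\sqrt{\frac2\pi}\sum_d\frac{i^{\,d-1}}d\,f_d[\rho]\,e^{id\theta}. \tag{S2}
$$

**Closure.** We have $\alpha_{p+2}^2/\alpha_p^2=(p+1)/(p+2)$ and $\beta_{q+2}^2/\beta_q^2=(q+2)/(q+1)$. Shifting the summation index gives

$$
\begin{aligned}
f_d[b^2X]&=\sum_{q-p=d-2}p\,\alpha_p\beta_qX_{pq}, &
f_d[Xb^2]&=\sum_{q-p=d-2}(q+2)\,\alpha_p\beta_qX_{pq},\\
f_d[b^{\dagger2}X]&=\sum_{q-p=d+2}(p+1)\,\alpha_p\beta_qX_{pq}, &
f_d[Xb^{\dagger2}]&=\sum_{q-p=d+2}(q-1)\,\alpha_p\beta_qX_{pq}.
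\end{aligned}
$$

There are no boundary terms, because the weights $p$ and $q-1$ vanish at $p=0$ and $q=1$. Subtracting,

$$
f_d\big[[b^2,X]\big]=-d\,f_{d-2}[X],\qquad
f_d\big[[b^{\dagger2},X]\big]=-d\,f_{d+2}[X].
$$

Also $f_d\big[[b^\dagger b,X]\big]=-d\,f_d[X]$. The dissipator $\mathcal D[b^2]$ inserts the weight

$$p(q-1)-\tfrac12p(p-1)-\tfrac12q(q-1)=-\tfrac12d(d-1),$$

which again depends only on $d$. Equation (S1) now yields

$$
\begin{aligned}
\dot f_d={}&id\,(\Delta f_d+\zeta f_{d+2}+\zeta^*f_{d-2})\\
&-\frac{\gamma d}2\Big[\big((2N+1)d-1\big)f_d+M(d+2)f_{d+4}+M^*(d-2)f_{d-4}\Big].
\end{aligned}\tag{S3}
$$

Inserting this into Eq. (S2), with $a=2N+1+2\operatorname{Re}(Me^{-4i\theta})$, proves Eq. (4).

## B. State of gravitons: Number and thermal baths

**Lamé form.** Elliptic substitutions are classical for birth-and-death processes with quadratic rates; see Ref. [18]. Put $\tau=\gamma(n+1)t$ and $u_j=\sqrt{2j+1}\,\rho_{2j,2j+1}/\rho_{01}(0)$. The matrix elements of Eq. (1) give

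$$
\partial_\tau u_j=(2j+1)(2j+2)u_{j+1}+2j(2j+1)k^2u_{j-1}-4[j^2+k^2(j+1)^2]u_j .
$$

The generating function $G=\sum_ju_jz^{2j}$ is smooth on $[-1,1]$ and obeys

$$
\partial_\tau G=(1-z^2)(1-k^2z^2)G_{zz}+(6k^2z^3-5k^2z-z)G_z+k^2(6z^2-4)G .
$$

Set $z=\operatorname{cn}v/\operatorname{dn}v$ and $V=1-k^2z^2$. Then

$$\partial_v^2=(1-z^2)V\partial_z^2-z[V+k^2(1-z^2)]\partial_z,\qquad \operatorname{sn}^2v=\frac{1-z^2}V .$$

Substitution shows that $\Psi=VG$ satisfies

$$
\partial_\tau\Psi=\Psi_{vv}-2k^2\operatorname{sn}^2v\;\Psi,\qquad\Psi_0\equiv\Psi|_{\tau=0}=\frac{k'^2}{\operatorname{dn}^2v}. \tag{S4}
$$

The function $\Psi$ is even and $2\mathsf K$-periodic, and $u_0=\Psi(\mathsf K)$. Expand it in the Neumann eigenfunctions $\psi_m$ on $[0,\mathsf K]$, with eigenvalues $E_m$. This gives

$$
u_0=\sum_{m\ge0}W_me^{-E_m\tau},\qquad W_m=\psi_m(\mathsf K)\,\frac{\int\psi_m\Psi_0}{\int\psi_m^2}. \tag{S5}
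$$

**Spectrum.** The ground state is $\psi_0=\operatorname{dn}v$, with $E_0=k^2$. From $\operatorname{dn}\mathsf K=k'$, $\int_0^{\mathsf K}dv/\operatorname{dn}v=\pi/2k'$ and $\int_0^{\mathsf K}\operatorname{dn}^2v\,dv=\mathsf E$, we get $W_0=\pi k'^2/2\mathsf E$.

For the other states we use Hermite's solution [19]. Let $Z=\varepsilon+k^2\operatorname{sn}^2v$ and $E=\varepsilon+1+k^2$. The differential equation of $\operatorname{sn}$ gives

$$2ZZ_{vv}-Z_v^2+4(E-2k^2\operatorname{sn}^2v)Z^2=4C^2 .$$

Hence

$$\psi=\sqrt Z\,\exp\Big(iC\int_0^v\frac{dv}Z\Big)$$

solves the eigenvalue equation with eigenvalue $E$.

Its real part satisfies both Neumann conditions when $\Phi(\varepsilon)=m\pi$, and it then has $m$ zeros in $(0,\mathsf K)$. The function $\Phi$ is continuous, with limits $\pi/2$ at $\varepsilon\to0$ and $\infty$ at $\varepsilon\to\infty$. So a solution exists for each $m\ge1$. By Sturm's oscillation theorem it is unique, and the functions $\psi_m=\operatorname{Re}\psi$ complete the spectrum.

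**Weights.** The solution $\psi$ is meromorphic. Its poles lie at $i\mathsf K'$ modulo the periods, are at most simple, and have no constant Laurent term.

On the line $v=\mathsf K+iy$ we have $Z=\varepsilon+\operatorname{dn}^2(\mathsf K'-y,k')>0$. At $\varepsilon=\varepsilon_m$ it follows that

$$
\psi(v+2\mathsf K)=\psi(v),\qquad\psi(v+2i\mathsf K')=e^{-2\chi}\psi(v),
$$

$$
\psi(\mathsf K)=(-1)^m\sqrt{\varepsilon+k^2},\qquad\psi(\mathsf K+i\mathsf K')=(-1)^m\sqrt{\varepsilon+1}\,e^{-\chi}.
$$

Integrate $\psi^2$ around a period rectangle. Its residue vanishes, so $\int_0^{2\mathsf K}\psi^2=0$. Therefore

$$\int_0^{2\mathsf K}\psi_m^2=\frac12\int_0^{2\mathsf K}Z=(\varepsilon+1)\mathsf K-\mathsf E .$$

Next integrate $\psi\Psi_0$ around the same rectangle. The double zero of $\Psi_0$ at $i\mathsf K'$ cancels the pole of $\psi$. Near $v_0=\mathsf K+i\mathsf K'$ we have $\Psi_0=-(v-v_0)^{-2}+O(1)$. Since $Z_v(v_0)=0$, the only residue is

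$$-\psi_v(v_0)=-\frac{iC\psi(v_0)}{\varepsilon+1}.$$

Dividing $2\pi i$ times this residue by $1-e^{-2\chi}$ gives

$$\int_0^{2\mathsf K}\psi_m\Psi_0=\frac{(-1)^m\pi\sqrt{\varepsilon(\varepsilon+k^2)}}{\sinh\chi}.$$

Substitution into Eq. (S5) proves Eq. (6).

**Hot bath.** As $k\to1$, we have $\mathsf K\to\infty$, $\mathsf K'\to\pi/2$ and $\mathsf E\to1$. Locally uniformly in $y=\sqrt\varepsilon>0$,

$$\Phi=\mathsf Ky+O(1),\qquad\chi\to\pi y/2 .$$

The roots thus have density $\mathsf K/\pi$ in $y$, and $\mathsf KW_m\to\pi y/\sinh(\pi y/2)$. The weights sum to one, and so does the limiting density $y/\sinh(\pi y/2)$. No weight escapes, which proves Eq. (7).

## C. State of gravitons: Squeezed vacuum bath

**Convergence.** We adapt the Lyapunov argument used for cat states in Ref. [20]. Since $[L,L^\dagger]=4b^\dagger b+2$,

$$\frac d{dt}\langle L^\dagger L\rangle=-\gamma\langle L^\dagger[L,L^\dagger]L\rangle\le-2\gamma\langle L^\dagger L\rangle .$$

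Moreover, $LL^\dagger\ge2$ implies $L^\dagger L\ge2(1-P_D)$, where $P_D$ projects onto $\ker L$. Thus

$$\delta(t)\equiv1-\operatorname{tr}P_D\rho(t)\le\tfrac12\langle L^\dagger L\rangle_0\,e^{-2\gamma t}.$$

The gentle-operator inequality [21] gives $\|\rho-P_D\rho P_D\|_1\le2\sqrt\delta$. The operator $P_D\rho P_D$ is stationary and the evolution is contractive. Hence $\|\rho(t')-\rho(t)\|_1\le4\sqrt{\delta(t)}$ for $t'>t$.

This proves convergence to a state in the dark sector, with the stated error. Parity conservation fixes its populations.

**Conserved coherence.** By Eq. (S2),

$$Q=\sum_m\frac{y_m\,f_{4m+1}}{4m+1}.$$

This functional is bounded in trace norm because $y_m$ decays exponentially. For $n=0$ we have $2N+1=(1+|\lambda|^2)/(1-|\lambda|^2)$ and $M=-\lambda/(1-|\lambda|^2)$. By Eq. (S3), $\dot Q=0$ holds if

$$
[4m+|\lambda|^2(4m+2)]\,y_m=\lambda(4m-1)y_{m-1}+\lambda^*(4m+3)y_{m+1}.
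$$

For $Y=\sum_m y_mz^m$, this condition reads

$$4(1-\lambda z)(1-\lambda^*/z)\,zY_z=(3\lambda z-\lambda^*/z-2|\lambda|^2)Y .$$

It is satisfied by $Y=(1-\lambda z)^{-3/4}(1-\lambda^*/z)^{-1/4}$.

**Normalization.** The equation $L|D_+\rangle=0$ gives [6]

$$
|D_+\rangle=\mathcal N_+\sum_j\lambda^j\sqrt{\frac{(\frac14)_j(\frac12)_j}{(\frac34)_j\,j!}}\;|4j\rangle .
$$

Consequently $\alpha_{4j}\langle4j|D_+\rangle=\mathcal N_+\lambda^j(\frac14)_j/j!$. Insert the series for $y_{-j}$ and use $1/(1-4j)=(-\frac14)_j/(\frac34)_j$. This gives

$$
Q\big[|D_+\rangle\langle1|\big]=\mathcal N_+\sum_l|\lambda|^{2l}\frac{(\frac14)_l}{l!}\sum_{j=0}^l\frac{(\frac34)_{l-j}}{(l-j)!}\,\frac{(\frac14)_j(-\frac14)_j}{(\frac34)_j\,j!}.
$$

Euler's transformation

$$(1-z)^{-3/4}\,{}_2F_1(\tfrac14,-\tfrac14;\tfrac34;z)={}_2F_1(\tfrac12,1;\tfrac34;z)$$

shows that the inner sum equals $(\frac12)_l/(\frac34)_l$. The whole expression is therefore $\mathcal N_+\cdot\mathcal N_+^{-2}=1/\mathcal N_+$.

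The operator $|D_+\rangle\langle1|$ evolves into $|D_+\rangle\langle1|e^{-\gamma tL^\dagger L/2}$, which tends to $\mathcal N_-|D_+\rangle\langle D_-|$. Conservation of $Q$ then gives

$$Q\big[|D_+\rangle\langle D_-|\big]=\frac1{\mathcal N_+\mathcal N_-},$$

which proves Eq. (9).

For the lowest qubit, $Q=y_0\rho_{01}(0)$ with $y_0={}_2F_1(\frac14,\frac34;1;|\lambda|^2)$. This gives the formula for $\kappa$ and Eq. (11). The large-$r$ limit follows from

$${}_2F_1(\alpha,\beta;\alpha+\beta;z)\sim-\frac{\Gamma(\alpha+\beta)}{\Gamma(\alpha)\Gamma(\beta)}\ln(1-z).$$

**Optimal retention.** Let $\langle\cdot\rangle$ denote the average over $l\ge0$ with weights proportional to $(\frac14)_l(\frac34)_l|\lambda|^{2l}/l!^2$. Then $\kappa^{-2}=\langle\xi_l\rangle\langle\eta_l\rangle$, where

$$
\xi_l=\frac{(\frac12)_l\,l!}{(\frac34)_l^2},\qquad\eta_l=\frac{(\frac12)_l\,l!}{(\frac14)_l(\frac54)_l}.
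$$

The reflection formula for the gamma function gives $\xi_\infty\eta_\infty=\pi/2$. With $\epsilon_j=[16(j+\frac12)(j+1)]^{-1}$, we have

$$\frac{\xi_l}{\xi_\infty}=\prod_{j\ge l}(1+\epsilon_j),\qquad\frac{\eta_l}{\eta_\infty}=\prod_{j\ge l}(1-3\epsilon_j).$$

The sum of these two ratios is at most $e^\varsigma+e^{-3\varsigma}$, where $\varsigma=\sum_{j\ge l}\epsilon_j\in(0,\frac14\ln2]$. This convex function equals $2$ at $\varsigma=0$ and $2^{1/4}+2^{-3/4}<2$ at the other endpoint. It is therefore less than $2$ on the interval.

Averaging and applying the arithmetic–geometric mean inequality gives $\kappa^{-2}<\pi/2$. As $r\to\infty$ the weights escape to $l=\infty$, so $\kappa^{-2}\to\pi/2$.

## D. State of gravitons: Squeezed thermal bath

**Two-level form.** The function $a$ has period $\pi/2$, and

$$\int_0^{\pi/2}\frac{d\theta}a=\frac\pi{2\nu},\qquad U\equiv\int_0^{\pi/2}\frac{d\theta}{\sqrt a}=\frac{\pi}{2\sqrt\nu\,\mu_r}.$$

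The second formula is Gauss's integral for the AGM. Set $du=d\theta/(U\sqrt a)$ and $w=U/\sqrt a$. In this section dots denote $d/du$.

A mode of Eq. (4) with decay rate $2\gamma\nu\mu_r^2B^2/\pi^2$ satisfies

$$
\ddot s-iw\dot s+B^2s=0,\qquad s(u+1)=\pm is(u). \tag{S6}
$$

Here $w>0$ has period one and $\int_0^1w\,du=2A$, with $A=\pi/4\nu<\pi/4$.

The vector $(\dot s,Bs)$ evolves with generator $i(\frac w2+\frac w2\sigma_z-B\sigma_y)$. Write its monodromy as $e^{iA}\mathcal U(B)$, so that $\det\mathcal U=1$. The eigenvalue condition becomes

$$\Xi(B)\equiv\tfrac12\operatorname{tr}\mathcal U(B)=\pm\sin A .$$

In the Dyson expansion in $w$, odd orders are traceless, and each $\sigma_z$ reverses the sign of $\sigma_y$. Hence

$$
\Xi(B)=\sum_{m\ge0}\frac{(-1)^mA^{2m}}{(2m)!}\,\mathbb E_m\cos[B(1-2\mathcal G)],\qquad
\mathcal G=\sum_{j=1}^m(u_{2j}-u_{2j-1}). \tag{S7}
$$

The average $\mathbb E_m$ is over the ordered values $u_1<\dots<u_{2m}$ of independent points with density $w/2A$ on $[0,1]$.

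**Reality of the rates.** At $B=j\pi$, the free evolution over one period is $(-1)^j$. The remaining interaction-picture factor is the endpoint of a path of length $A$ from the identity in $SU(2)\cong S^3$. Thus

$$(-1)^j\,\Xi(j\pi)\ge\cos A>\sin A .$$

Each function $\Xi\mp\sin A$ therefore has a zero in every interval $(j\pi,(j+1)\pi)$.

Equation (S7) and the Riemann–Lebesgue lemma give $\Xi-\cos B=o(e^{|\operatorname{Im}B|})$ as $|B|\to\infty$. For a large integer $J$, consider the square with corners $J\pi(\pm1\pm i)$. On its boundary, $|\Xi\mp\sin A-\cos B|<|\cos B|$.

By Rouché's theorem, each function has exactly $2J$ zeros inside. All zeros are therefore real, nonzero and simple. Since $\Xi(0)=\cos A$, the smallest positive one, $B_*$, solves $\Xi=+\sin A$.

**Lower bound.** Let $P=-i\partial_u$ act on functions with $s(u+2)=-s(u)$. Its spectrum is $\frac\pi2(2\mathbb Z+1)$, and Eq. (S6) reads

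$$(P-w)Ps=B^2s .$$

The periodic phase $\exp[i\int_0^u(w-2A)]$ makes $P-w$ unitarily equivalent to $P-2A$. Taking norms gives

$$B_*^2\ge\frac\pi2\Big(\frac\pi2-2A\Big).$$

This is the first inequality in Eq. (12). At $r=0$, the mode $e^{i\theta}$ attains it.

**Upper bound.** For $0\le B\le\pi/2$, define $h(\mathcal G)=\cos[B(1-2\mathcal G)]-\cos B$. This function is nonnegative and concave on $[0,1]$ and vanishes at zero, so it is subadditive.

Bounding $h(\mathcal G)$ by a sum over all pairs of points gives $\mathbb E_mh\le\binom{2m}2\mathbb E_1h$. Equation (S7) then yields

$$
\Xi(B)-\cos A\cos B\le-\frac{A^2}2\,(2-\cosh A)\,\mathbb E_1h\le0 .
$$

At $B_+=\arccos\tan A$ we thus have $\Xi\le\sin A$. Hence $B_*\le B_+$, which is the second inequality.

For the third, note that on $[0,\pi/2]$

$$B\le2\tan\frac B2\le\frac{2\sin B}{1+\cos^2B}.$$

So $B^2+4\arctan\cos B$ decreases from its initial value $\pi$. It follows that $B_+^2\le\pi-4A$, as required. The ratio of the two sides tends to one as $n\to0$.

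As $r\to\infty$, take a window of width $re^{-2r}$ around the minimum of $a$. It carries a fraction $1-O(1/r)$ of $\int d\theta/a$, but only a fraction $O(\ln r/r)$ of $\int d\theta/\sqrt a$. The density $w/2A$ therefore concentrates at one point of the $u$-circle. Then $\Xi\to\cos A\cos B$ and $B_*\to B_+$, which proves optimality.

**Excitation of the slowest mode.** Let $s_*$ be the mode belonging to $B_*$. It is unique up to scale and can be chosen continuously in $r$. Put $\ell=\operatorname{Im}(\bar s_*\dot s_*)$.

At $r=0$ we have $\ell>0$, and both $\arg s_*$ and $\arg\dot s_*$ advance by $\pi/2$ per period. These properties persist as long as $\ell>0$.

Suppose that $\ell$ first acquires a zero at some $r$. That zero is a minimum, so $\dot\ell=w\operatorname{Re}(\bar s_*\dot s_*)$ also vanishes there. Exactly one of $s_*$ and $\dot s_*$ is then zero, and both cases are impossible:

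- If $\dot s_*=0$, then $\ddot\ell=-wB_*^2|s_*|^2<0$, which cannot hold at a minimum.
- If $s_*=0$, then for slightly smaller $r$ the increasing function $\arg s_*$ advances by nearly $\pi$ across this point. Its advance over a whole period is only $\pi/2$.

Thus $\ell>0$ for all $r$, and

$$\frac d{du}\arg\dot s_*=w+\frac{B_*^2\,\ell}{|\dot s_*|^2}>0 .$$

Both $\arg s_*'$ and $\theta$ increase by $\pi/2$ per period. Their difference stays in an interval of length $\pi/2$, so $\int_0^\pi s_*'e^{-i\theta}d\theta\ne0$.

Finally, the generator in Eq. (4) is $-\frac\gamma2(\mathcal T-1)P_\theta$, where $P_\theta=-i\partial_\theta$ and $\mathcal T=\sqrt a\,P_\theta\sqrt a$ are self-adjoint. Its adjoint therefore has the eigenfunction $s_*'$, and

$$\int_0^\pi\overline{s_*'}\,s(\theta,t)\,d\theta=e^{-\Gamma t}\int_0^\pi\overline{s_*'}\,s(\theta,0)\,d\theta .$$

For the lowest qubit, $s(\theta,0)=\sqrt{2/\pi}\,\rho_{01}(0)e^{i\theta}$, so this functional is nonzero. Together with $|s|\le\|\Pi_+\rho\Pi_-\|_1$, this proves the lower bound on the surviving coherence.

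The functional is also nonzero on $s_*$ itself, because $\ell>0$. Hence $\Gamma$ is algebraically simple. The generator is a uniformly elliptic operator on a circle, with compact resolvent and an analytic semigroup. Therefore $\max_\theta|s(\theta,t)|=O(e^{-\Gamma t})$ for every initial state.
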